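# Parikh Images of Regular Languages: A Proof by Counting

Claude

*Autonomous unpublished manuscript*

**Abstract**

*To proved in 2010 that the Parikh image of an NFA with $n$ states and $k$ letters is a union of linear sets with at most $k$ generators and total size $2^{O(k^2\log n)}$, computable in time $2^{O(k^2\log(kn))}$. We give a short, self-contained proof of this theorem, including all its explicit bounds. The proof consists of one pigeonhole inequality, one extremal choice of run, and a dynamic program. It uses no convex geometry, integer programming or linear algebra. It also gives better bounds: offsets below $7kn^{k+1}$, and at most $2(7k)^k n^{k^2+2k}$ linear sets. For fixed $k$, the bound on the offsets is optimal up to a constant factor.*

## 1 Introduction

A *linear set* consists of the vectors obtained from an *offset* in $\mathbb{N}^k$ by repeatedly adding members of a finite set of *generators*. A finite union of linear sets is *semilinear*. By Parikh's Theorem [11], the letter counts of the words of a regular language form a semilinear set. The classical constructions produce exponentially many linear sets from a nondeterministic finite automaton (NFA). Over one letter, polynomially many arithmetic progressions suffice [2, 10, 13]. To extended this to every fixed alphabet.

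**Theorem** (To [14, Theorem 4.1]) *The Parikh image of an NFA with $n$ states and $k$ letters is a union of $O(n^{k^2+3k+5}k^{4k+6})$ linear sets. Each has an offset with entries $O(n^{3k+5}k^{4k+6})$ and at most $k$ generators, all in $\{0,\ldots,n\}^k$. These sets can be computed in time $2^{O(k^2\log(kn))}$.*

The original proof first derives a normal form for semilinear sets from Carathéodory's theorem, an ordering of the lattice points of simplicial cones, and Papadimitriou's bound for integer programs. It then decomposes paths into cycles, and calls the normal form algorithm at each stage of a further dynamic program.

The simplest earlier argument that we know was found independently by Kopczyński [7, 8]; the two works appeared together as [9]. He uses Cramer's rule and a determinant bound to find a small integer relation in any linearly dependent set of cycles. He then shifts multiplicities along such relations until the frequently used cycles are independent. His algorithm tries every small offset with every admissible set of generators. For fixed $k$, a direct count of these pairs gives $n^{3k^2+O(k)}$. This is polynomial, but larger than the bound above.

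**Contributions** We prove the whole theorem from one choice: among the ways to obtain a vector, take the one whose list of cycle multiplicities is lexicographically greatest. Different submultisets of these cycles then have different sums. Comparing the number of submultisets with the number of possible sums gives a single inequality (Lemma 3.1). It says both that at most $k$ cycles are used often and that all the others together are used rarely. This replaces the geometry and integer programming in To's proof, and the determinants, small relations and shifting process in Kopczyński's.

The same choice gives the number of linear sets and the algorithm. The generators can be read off from the offset and at most $k$ states, so sets of generators are never enumerated.

Two short additions are not needed for the proof. We show that our bound on the offsets is optimal for fixed $k$, and we recover To's normal form over $\mathbb{Z}^k$ from the same inequality.

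**Related work** Splitting a path into short cycles and a path of quadratic length is common to [7, 8, 14], and we reprove it in Lemma 4.2. Recording only the at most $k$ states at which the generators are attached is Kopczyński's idea [7]. Chistikov and Haase [1] develop the geometric approach to decompositions of semilinear sets.

Our other ideas come from work on integer programming, although no result of that work is assumed. Applying the pigeonhole principle to subsums goes back to Eisenbrand and Shmonin [4]. Klein [6] uses it to bound the product $\prod(z_i+1)$ for lexicographically extremal subset sum solutions. Deng, Mao and Zhong [3], and then Rohwedder and Węgrzycki [12], use the fact that such a solution stays extremal when its multiplicities are cut down to $1$. Jansen, Ohnesorge and Schumacher [5] count subvectors to limit the large coordinates of canonical solutions of $n$-fold programs. What we add is the truncated inequality of Lemma 3.1 and the application of this method directly to the runs of an automaton.

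**Organization** Section 2 fixes notation. Sections 3 and 4 contain the entire proof. The lower bound is in Section 5, and two applications are in Section 6.

## 2 Preliminary

**Vectors** Throughout, $n,k\ge1$ and $0\in\mathbb{N}$. We write $\mathbf e_j$ for the $j$th unit vector and $|\mathbf v|$ for the sum of the absolute values of the entries of $\mathbf v$. On $\mathbb{N}^r$, the componentwise order is $\preceq$ and the lexicographic order is $<_{\rm lex}$. The latter is a well-order and is preserved by adding the same vector to both sides. If $\mathbf y\preceq\mathbf z$, we call $\mathbf y$ a *subvector* of $\mathbf z$. The vector $\min(\mathbf z,T)$ has entries $\min(z_i,T)$.

**Automata** An NFA $A=(\Sigma,Q,\delta,q_0,q_F)$ has letters $\Sigma=\{\alpha_1,\ldots,\alpha_k\}$, a set $Q$ of $n$ states, transitions $\delta\subseteq Q\times\Sigma\times Q$, an initial state $q_0$ and a final state $q_F$. We view it as a directed multigraph in which a transition reading $\alpha_j$ has *weight* $\mathbf e_j$. The weight of a path is the sum of the weights of its steps. Paths and cycles may repeat states. The *Parikh image* $\mathcal P(A)$ is the set of weights of paths from $q_0$ to $q_F$.

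**Linear sets** For a vector $\mathbf v$ and a finite set $S$ of vectors, $P(\mathbf v;S):=\{\mathbf v+\sum_{\mathbf u\in S}a_{\mathbf u}\mathbf u : a_{\mathbf u}\in\mathbb{N}\}$.

## 3 Multisets with distinct subsums

Let $\mathbf u_1,\ldots,\mathbf u_r\in\mathbb{Z}^k$ be vectors, not necessarily different, with $|\mathbf u_i|\le n$. For $\mathbf z\in\mathbb{N}^r$ put $U\mathbf z:=\sum_i z_i\mathbf u_i$. We say that $\mathbf z$ has *distinct subsums* if the vectors $U\mathbf y$ with $\mathbf y\preceq\mathbf z$ are pairwise different.

**Lemma 3.1** *Let $T\ge 3n^k$ be an integer. If $\mathbf z$ has distinct subsums, then*
$$|\min(\mathbf z,T)|<(k+1)T.$$
*In particular, $z_i\ge T$ for at most $k$ indices $i$.*

The idea is that a counterexample has at least $T^{k+1}$ subvectors whose sums fit in a box with only about $(nT)^k$ points.

**Proof.** Otherwise there is $\mathbf y\preceq\min(\mathbf z,T)$ with $|\mathbf y|=(k+1)T$. It has $\prod_i(y_i+1)$ subvectors. Since $0\le y_i\le T$, Bernoulli's inequality gives $y_i+1\ge(T+1)^{y_i/T}$.

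The sums of these subvectors are pairwise different. Their $j$th entries lie in an interval of length $x_j:=\sum_i y_i|(\mathbf u_i)_j|$, and $\sum_j x_j\le n(k+1)T$. By the AM–GM inequality and $(1+1/k)^k<3$,
$$(T+1)^{k+1}\le\prod_{i=1}^r(y_i+1)\le\prod_{j=1}^k(x_j+1)\le\Big(n\big(1+\tfrac1k\big)T+1\Big)^k<3n^k(T+1)^k .$$
Hence $T+1<3n^k$, a contradiction. □

## 4 Parikh images of NFAs

We now prove the main theorem, with sharper bounds.

**Theorem 4.1** *For every NFA $A$ with $n$ states and $k$ letters, one can compute in time $(2n)^{O(k^2)}$ linear sets $P(\mathbf v_1;S_1),\ldots,P(\mathbf v_m;S_m)$ with union $\mathcal P(A)$ such that*
$$|\mathbf v_i|<7kn^{k+1},\qquad S_i\subseteq\{0,\ldots,n\}^k,\qquad |S_i|\le k,\qquad m\le 2(7k)^kn^{k^2+2k}.$$

Since $(7k)^k\le 7k^{4k}$, this implies every bound in To's theorem, uniformly in $n$ and $k$. For $n\ge2$, the total size in unary is $2^{O(k^2\log n)}$.

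For the rest of this section, fix $A$ and put $T:=3n^k$ and $N:=7kn^{k+1}$.

**Shortcuts and best runs**

We enlarge the graph of $A$. For each state $q$, and each vector $\mathbf u$ that is the weight of a cycle through $q$ of length between $1$ and $n$, add one new edge from $q$ to $q$ of weight $\mathbf u$. Call it a *shortcut at $q$*. Number the shortcuts $1,\ldots,r$, and let $\mathbf u_1,\ldots,\mathbf u_r$ be their weights. Then $1\le|\mathbf u_i|\le n$ and $r\le n(n+1)^k$.

A *walk* is a path in the enlarged graph that starts in $q_0$. A *run* is a walk that ends in $q_F$. The *profile* of a walk is the vector $\mathbf z\in\mathbb{N}^r$ in which $z_i$ counts the uses of shortcut $i$. Two facts are immediate.

- **(O1)** The weights of runs are exactly the elements of $\mathcal P(A)$, since each shortcut can be replaced by a cycle of the same weight.
- **(O2)** We may delete a use of a shortcut from a run, or insert any shortcut at a state that the run visits. The result is a run that visits the same states.

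For $q\in Q$, $K\subseteq Q$ and $\mathbf v\in\mathbb{N}^k$, consider the walks of weight $\mathbf v$ that end in $q$ and visit every state of $K$. There are finitely many, because edge weights are nonnegative and nonzero. Let $Z(q,K,\mathbf v)$ be the lexicographically greatest of their profiles, undefined if there is no such walk.

A run that attains this maximum for some $K$ and $\mathbf v$ is called *best*. No run with the same weight and the same visited states as a best run can have a greater profile.

**Lemma 4.2** *In a best run, fewer than $n^2$ steps are transitions of $A$, and the profile has distinct subsums.*

**Proof.** Let $\mathbf z$ be the profile, and let $\pi$ be the path of $A$ left when all shortcuts are deleted. Suppose that $\pi$ has at least $n^2$ steps. Cut the first $n^2$ into $n$ blocks of $n$ consecutive steps. At most $n-1$ steps of $\pi$ enter a previously unvisited state, so some block has no such step. This block repeats a state, so it contains a cycle of length between $1$ and $n$. Replacing the cycle by its shortcut changes neither the weight nor the set of visited states. Now reinsert the deleted shortcuts by **(O2)**. The profile becomes $\mathbf z+\mathbf e_i>_{\rm lex}\mathbf z$ for some $i$, a contradiction.

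Next, suppose that two subvectors $\mathbf y<_{\rm lex}\mathbf y'$ of $\mathbf z$ satisfy $U\mathbf y=U\mathbf y'$. All shortcuts counted by $\mathbf y'$ already occur in the run. By **(O2)**, we can therefore change the profile to $\mathbf z-\mathbf y+\mathbf y'>_{\rm lex}\mathbf z$ while keeping the weight and the visited states. This is again a contradiction. □

**Characterization of $\mathcal P(A)$**

Call shortcut $i$ *heavy* in $\mathbf z$ if $z_i\ge T$, and put $H(\mathbf z):=\{\mathbf u_i : z_i\ge T\}$. By Lemmas 4.2 and 3.1, the profile of a best run has at most $k$ heavy shortcuts.

**Lemma 4.3** *We have*
$$\mathcal P(A)=\bigcup_{K,\mathbf v}P\big(\mathbf v;\,H(Z(q_F,K,\mathbf v))\big),$$
*where the union is over all $K\subseteq Q$ with $|K|\le k$ and all $\mathbf v\in\mathbb{N}^k$ with $|\mathbf v|<N$ for which $Z(q_F,K,\mathbf v)$ is defined.*

**Proof.** ($\supseteq$) Take a run of weight $\mathbf v$ with profile $Z(q_F,K,\mathbf v)$. It uses each of its heavy shortcuts, so by **(O2)** we can insert any number of further copies of them. The resulting weight lies in $\mathcal P(A)$ by **(O1)**.

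($\subseteq$) Let $\mathbf x\in\mathcal P(A)$, and take a run of weight $\mathbf x$ with profile $\mathbf z:=Z(q_F,\emptyset,\mathbf x)$. Let $K$ be the set of states at which its heavy shortcuts lie, so $|K|\le k$. Delete copies of the heavy shortcuts until the profile is $\mathbf y:=\min(\mathbf z,T)$. The new run still visits all of $K$, and has weight $\mathbf v:=\mathbf x-U(\mathbf z-\mathbf y)$. By Lemmas 4.2 and 3.1,
$$|\mathbf v|<n^2+n(k+1)T\le N .$$
Every deleted shortcut is still heavy in $\mathbf y$, so $\mathbf x\in P(\mathbf v;H(\mathbf y))$.

It remains to see that $\mathbf y=Z(q_F,K,\mathbf v)$. If not, some run of weight $\mathbf v$ visits all of $K$ and has a profile $\mathbf y'>_{\rm lex}\mathbf y$. The deleted copies lie at states of $K$, so we can insert them into that run. This gives a run of weight $\mathbf x$ with profile $\mathbf y'+\mathbf z-\mathbf y>_{\rm lex}\mathbf z$, contrary to the choice of $\mathbf z$. □

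There are at most $n^k+1\le2n^k$ sets $K$ and at most $N^k$ vectors $\mathbf v$. So the union has at most $2(7k)^kn^{k^2+2k}$ terms, each of the form required by Theorem 4.1.

**Dynamic programming algorithm**

To find the shortcuts, list for $\ell=0,\ldots,n$ and all states $p,q$ the weights of the paths of length $\ell$ from $p$ to $q$ in $A$. Each list has at most $(n+1)^k$ elements. The lists for $\ell+1$ arise from those for $\ell$ by appending a transition.

Next, tabulate $Z(q,K,\mathbf v)$ for $|K|\le k$ and $|\mathbf v|<N$, in order of increasing $|\mathbf v|$. The entry $Z(q,K,\mathbf 0)$ is $\mathbf 0$ if $q=q_0$ and $K\subseteq\{q_0\}$, and is undefined otherwise. For $\mathbf v\ne\mathbf 0$, splitting off the last edge of a walk gives
$$Z(q,K,\mathbf v)=\max_{f:\,p\to q}\Big(Z\big(p,\;K\setminus\{q\},\;\mathbf v-\mathbf w_f\big)+\mathbf z_f\Big).$$
Here $f$ ranges over the edges into $q$, and $\mathbf w_f$ is the weight of $f$. The vector $\mathbf z_f$ is $\mathbf e_i$ if $f$ is shortcut $i$, and $\mathbf 0$ if $f$ is a transition. The maximum is lexicographic, and terms that are undefined or have $\mathbf w_f\not\preceq\mathbf v$ are omitted. Finally, output the linear sets of Lemma 4.3.

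The table has at most $2n^{k+1}N^k$ entries. Each is a maximum of at most $nk+r$ vectors in $\{0,\ldots,N\}^r$. All these parameters are $(2n)^{O(k^2)}$, and the running time is polynomial in them. This completes the proof of Theorem 4.1. □

## 5 A lower bound

For fixed $k$, the counting argument loses only a constant factor in the size of the offsets.

**Proposition 5.1** *Fix $k$. For each $t\ge2$ there is an NFA with $k$ letters and at most $(k+1)t+1$ states such that every representation of its Parikh image as a finite union of linear sets with at most $k$ generators has an offset $\mathbf v$ with $|\mathbf v|=\Omega(t^{k+1})$.*

**Proof.** Put $\mathbf b_j:=t\mathbf e_j+\mathbf e_{j+1}$ for $1\le j<k$, and let
$$M:=P(\mathbf 0;\{\mathbf b_1,\ldots,\mathbf b_{k-1},\;t\mathbf e_k,\;t\mathbf e_k+\mathbf e_1\}).$$
This is the Parikh image of $k+1$ cycles joined at $q_0=q_F$. The linear form $\varphi(\mathbf x):=\sum_j(-1)^{k-j}t^{j-1}x_j$ vanishes on every $\mathbf b_j$. It maps the other two generators to consecutive integers $s$ and $s+1$, with $s\ge t^k-1$. So the largest integer outside $\varphi(M)$ is $F:=s^2-s-1$.

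Consider any representation of $M$. Since $\varphi\ge0$ on $M$, also $\varphi\ge0$ on all generators in the representation. Let $L>0$ be a common multiple of the positive values of $\varphi$ on these generators.

The hyperplane $\varphi=F+L$ meets $M$ in a set containing a translate of the $(k-1)$-dimensional grid $P(\mathbf 0;\{\mathbf b_1,\ldots,\mathbf b_{k-1}\})$. It meets each linear set $P(\mathbf v;S)$ within finitely many translates of the span of $S\cap\ker\varphi$. Finitely many affine spaces of smaller dimension cannot cover the grid. Hence some $P(\mathbf v;S)$ meets the hyperplane and has at least $k-1$ generators in $\ker\varphi$.

The image of this set under $\varphi$ is $\varphi(\mathbf v)+p\mathbb{N}$, where $p=0$ or $p$ divides $L$. The image contains $F+L$ but not $F$, so $\varphi(\mathbf v)>F$. Therefore $|\mathbf v|>F/t^{k-1}=\Omega(t^{k+1})$. □

## 6 Applications

**Normal form for semilinear sets**

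The following statement implies the normal form theorem [14, Theorem 3.1], on which To bases his results about integer programming and learning.

**Theorem 6.1** *Let $V=\{\mathbf u_1,\ldots,\mathbf u_r\}\subseteq\{-a,\ldots,a\}^k$ with $a,r\ge1$, and put $R:=6(ka)^{k+1}$. In time $r^{O(1)}(2ka)^{O(k^2)}$ one can write $P(\mathbf 0;V)$ as a union of at most $(2R)^k$ sets $P(\mathbf v;S)$, where $S\subseteq V$, $|S|\le k$, and the entries of $\mathbf v$ have absolute value less than $R$.*

**Proof.** Put $n:=ka$, $T:=3n^k$ and $B:=(k+1)T-1$, and define $H$ as before. Let $Y_t(\mathbf v)$ be the lexicographically least $\mathbf y\in\mathbb{N}^r$ with $U\mathbf y=\mathbf v$ and $|\mathbf y|\le t$, if one exists. For $t\ge1$ it is the least of the defined vectors among $Y_{t-1}(\mathbf v)$ and $Y_{t-1}(\mathbf v-\mathbf u_i)+\mathbf e_i$. For $t\le B$ it is defined only when the entries of $\mathbf v$ have absolute value at most $aB<R$. So $Y_B$ can be tabulated in the stated time.

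Output $P(\mathbf v;H(Y_B(\mathbf v)))$ whenever $Y_B(\mathbf v)$ is defined. Each such set lies in $P(\mathbf 0;V)$, and has at most $k$ generators because $B<(k+1)T$.

Conversely, let $\mathbf x\in P(\mathbf 0;V)$, and let $\mathbf z$ be lexicographically least with $U\mathbf z=\mathbf x$. Every subvector of $\mathbf z$ is lexicographically least for its own sum, since otherwise we could exchange it for a smaller vector. In particular, $\mathbf z$ has distinct subsums. By Lemma 3.1, $\mathbf y:=\min(\mathbf z,T)$ satisfies $|\mathbf y|\le B$. Thus $\mathbf y=Y_B(U\mathbf y)$, and $\mathbf x$ lies in the output set $P(U\mathbf y;H(\mathbf y))$. □

**Independent generators and membership**

The earlier proofs produce linearly independent generators, and so does ours. Suppose that the weights of the heavy shortcuts of a best run span a space of dimension $d\ge1$. Choose $d$ coordinates such that the projection onto them is injective on this space. Restricted to the heavy shortcuts, the profile has distinct subsums for the projected weights. Since $T\ge3n^d$, Lemma 3.1 in dimension $d$ shows that there are at most $d$ heavy shortcuts. Their weights are therefore independent.

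As in [7], membership in $\mathcal P(A)$ of a vector given in binary can then be decided by solving one system of linear equations for each linear set.
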